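\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\proofof}[1]{\medskip\noindent\textbf{Proof of #1:}\ }
\newcommand{\rmk}{\medskip\noindent\textbf{Remark:}\ }

\begin{document}

\title{Necessary and Sufficient Conditions for the Propagation of\\ Memory Parameter from Durations to Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the stationary duration sequences whose counting process satisfies $\Var\,N(t)\sim Ct^{2d+1}$, for every $d\in(-1/2,1/2)$. Neither mixing nor a functional limit theorem is required. In particular, a memory parameter $d\in[0,1/2)$ passes from durations to counts whenever the standardized partial sums have bounded moments of some order $p>2/(1-2d)$. This is one quarter of the order required by Deo, Hurvich, Soulier and Wang, and it is optimal: at $p=2/(1-2d)$, with all their other assumptions in force, the counts can have any larger memory parameter. We then find the exact condition on the shocks for propagation in the Long Memory Stochastic Duration and ACD(1,1) models. Finally, we determine which pairs of memory parameters can coexist in durations and counts. If either is negative they are equal, while every pair in $[0,1/2)^2$ occurs.

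\medskip\noindent\textit{KEYWORDS}: Palm Distribution, Long Memory Stochastic Duration, Autoregressive Conditional Duration, Truncated Variance.
\end{abstract}

\section{Introduction}

The persistence of financial volatility is closely tied to the persistence of trading activity. Transaction-level models, such as the Autoregressive Conditional Duration (ACD) model of Engle and Russell (1998) and the Long Memory Stochastic Duration (LMSD) model of Deo, Hsieh and Hurvich (2010), describe the waiting times between trades. Realized volatility, however, depends on the number of trades in a fixed period. One therefore needs to know when the memory of the waiting times is inherited by these numbers.

Let $\cdots<t_0\le 0<t_1<\cdots$ be the event times, $\tau_k=t_k-t_{k-1}>0$ the \textit{durations}, and $N(t)$ the number of events in $(0,t]$. The point process is stationary under a measure $P$, and the durations are stationary under the associated \textit{Palm distribution} $P^0$. We say that the counts have memory parameter $d$ if $\Var\,N(t)$ under $P$ is of exact order $t^{2d+1}$, and that the durations have memory parameter $d$ if the variance of $\tau_1+\cdots+\tau_n$ under $P^0$ is of exact order $n^{2d+1}$.

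Daley (1999) determined the Hurst index of a renewal process from the tail of its durations, and Daley, Rolski and Vesilo (2000) showed that the same quantity is a lower bound for every stationary point process. Kulik and Szekli (2001) used stochastic orderings to show that associated durations with infinite variance give long-range dependent counts, and asked whether association is needed. The closest work to ours is that of Deo, Hurvich, Soulier and Wang (2006, 2009), henceforth DHSW; we follow the statements and numbering of the 2006 version. Their Theorem 1 gives $\Var\,N(t)\sim Ct^{2d+1}$ for $d\in[0,1/2)$ under three assumptions besides stationarity: a mixing condition, weak convergence of the standardized partial sum process to fractional Brownian motion, and bounded moments of the standardized sums. The moments are of order $8+\delta$ if $d=0$. If $d>0$ they are of all orders, which a remark there reduces to $8/(1-2d)+\delta$. The theorem has since been applied to multifractal durations by \v{Z}ike\v{s}, Barun\'ik and Shenai (2017). The two variances have also been compared for particular, very rigid processes at the endpoint $d=-1/2$, which we do not treat; see Tian, Riser and Kanzieper (2026) and Pei (2026).

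In this paper we replace the sufficient conditions of DHSW by necessary and sufficient ones, on the range $d\in(-1/2,1/2)$, and identify the constant $C$ (Theorem \ref{theo:main}). It follows that mixing and weak convergence can be dropped, and that moments of order above $2/(1-2d)$ suffice for $d\ge0$ (Theorem \ref{theo:moments}). This order cannot be lowered (Theorem \ref{theo:sharp}). The method does not transfer a limit theorem from $P^0$ to $P$. It starts from the classical Palm--Khinchin equations and compares the truncated variances of counts and durations directly (Lemma \ref{lem:compare}).

Next, we return to the two models. For the LMSD model DHSW assume shocks with all moments, and for the ACD(1,1) model durations with $8+\delta$ moments. Theorems \ref{theo:LMSD} and \ref{theo:ACD} give the exact requirements. A second moment is always enough, and for the LMSD model with $d>0$ less is needed.

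Finally, we ask what holds with no side condition at all. Theorem \ref{theo:free} characterizes the memory parameter of the counts in complete generality, and shows that a negative memory parameter always propagates, in both directions. Theorem \ref{theo:pairs} shows that nonnegative memory parameters of durations and counts can be prescribed independently. It also answers the question of Kulik and Szekli: infinite-variance durations can give short-memory counts.

\section{Theorems on the propagation of the memory parameter}

We write $E,\Var$ under $P$ and $E^0,\Var^0$ under $P^0$. Throughout, the durations are positive and strictly stationary under $P^0$, with finite mean $\mu=1/\lambda$. Ergodicity is not assumed. Put $x_+=\max(x,0)$ and
\[
S_n=\sum_{k=1}^n\tau_k,\qquad D_n=S_n-n\mu,\qquad w(n)=E^0\min\{D_n^2,\ n\mu|D_n|\}.
\]
The truncated variance $w(n)$ is always finite. It differs from $\Var^0S_n$ only through deviations larger than $n\mu$. For $d\in(-1/2,1/2)$ and $\sigma>0$, consider the following conditions on the durations, as $n\to\infty$.

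\medskip
$(a)$ $w(n)\sim\sigma^2n^{2d+1}$.

$(b)$ $E^0(|D_n|-\theta n)_+=o(n^{2d})$ for every $\theta>0$.

$(c)$ $\sum_{k>Kn}P^0(S_k\le n\mu)=o(n^{2d})$ for some $K>1$.

\medskip\noindent The corresponding statements on the counts, as $t\to\infty$, are
\begin{gather}
\Var\,N(t)\sim\lambda^{2d+3}\sigma^2\,t^{2d+1},\label{eq:goal}\\
E\big[(|N(t)-\lambda t|-\theta t)_+^2\big]=o(t^{2d+1})\quad\mbox{for every }\theta>0.\label{eq:lind}
\end{gather}

\begin{theo}\label{theo:main}
Let $d\in(-1/2,1/2)$ and $\sigma>0$.

$i)$ Conditions $(a)$, $(b)$, $(c)$ all hold if and only if (\ref{eq:goal}) and (\ref{eq:lind}) both hold.

$ii)$ Suppose that $D_n/n^{1/2+d}$ converges in distribution under $P^0$ to a law with second moment $\sigma^2$. Then (\ref{eq:goal}) holds if and only if $(a)$, $(b)$, $(c)$ all hold.
\end{theo}

\rmk If $\Var^0S_n\sim\sigma^2n^{2d+1}$ and $D_n^2/n^{2d+1}$ is uniformly integrable, then $(a)$ and $(b)$ hold (Lemma \ref{lem:ab}). What remains is $(c)$, which limits long runs of very short durations. By Chernoff's bound, $(c)$ holds whenever the $\tau_k$ dominate a sequence of \textit{i.i.d.} positive variables.

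\begin{theo}\label{theo:moments}
Let $d\in(-1/2,1/2)$ and $\Var^0S_n\sim\sigma^2n^{2d+1}$ with $\sigma>0$. If
\begin{equation}\label{eq:mom}
\sup_nE^0\Big|\frac{D_n}{n^{1/2+d}}\Big|^p<\infty
\end{equation}
for some $p>\max\{2,\,2/(1-2d)\}$, then (\ref{eq:goal}) and (\ref{eq:lind}) hold.
\end{theo}

\rmk Convergence in distribution and (\ref{eq:mom}) with $p>2$ imply convergence of the variance. Thus Theorem \ref{theo:moments} contains Theorem 1 of DHSW.

\medskip
The mixing condition of DHSW, taken from Nieuwenhuis (1989), is equivalent to triviality under $P^0$ of the future tail $\sigma$-field $\bigcap_n\sigma(\tau_k,k\ge n)$. The next result shows that it does not help at the critical order, even together with a functional limit theorem.

\begin{theo}\label{theo:sharp}
Let $0\le d<d'<1/2$. There is a bounded duration process with trivial future tail $\sigma$-field such that, for some $\sigma>0$ and $C>0$:

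$i)$ $D_{\lfloor n\cdot\rfloor}/n^{1/2+d}$ converges weakly in $D[0,1]$ under $P^0$ to $\sigma B_{1/2+d}$, where $B_{1/2+d}$ is standard fractional Brownian motion;

$ii)$ $\Var^0S_n\sim\sigma^2n^{2d+1}$, and (\ref{eq:mom}) holds with $p=2/(1-2d)$;

$iii)$ $\Var\,N(t)\sim Ct^{2d'+1}$.
\end{theo}

Our main tool is an inequality valid for every stationary point process of finite intensity. It concerns the function
\[
f_m(x)=|x|+2\sum_{j=1}^m(|x|-j)_+ ,
\]
which interpolates $x^2$ linearly between the integers of $[-m-1,m+1]$ and is linear beyond them.

\begin{lem}\label{lem:compare}
Let $\mu=1$. For all integers $1\le m\le n$ and all $\delta\in(0,1/2]$,
\[
\big|Ef_m(N(n)-n)-E^0f_m(D_n)\big|\le8\delta\,u(n)+\frac4\delta\sum_{j=1}^m\frac{u(j)}j ,
\]
both with $u(j)=w(j)$ and with $u(j)=\Var\,N(j)$.
\end{lem}

\subsection{LMSD Process}

Let $\tau_k=e^{h_k}\epsilon_k$. Under $P^0$, the $\epsilon_k$ are positive and \textit{i.i.d.} with mean one, and $\{h_k\}$ is an independent stationary centered Gaussian process with autocovariances $r_k$, $r_0>0$. For $d\in(0,1/2)$ we assume $r_k\sim ck^{2d-1}$ with $c>0$, and for $d=0$ we assume $\sum|r_k|<\infty$. Up to the choice of time unit, this includes the model of DHSW. Here $\lambda=e^{-r_0/2}$.

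\begin{theo}\label{theo:LMSD}
$i)$ If $d\in(0,1/2)$, then
\[
\Var\,N(t)\sim\frac{c}{d(2d+1)}(\lambda t)^{2d+1}
\]
if and only if $P^0(\epsilon_1>x)=o(x^{2d-2})$ as $x\to\infty$.

$ii)$ If $d=0$, then $\Var\,N(t)/t\to\lambda\{e^{r_0}\Var^0\epsilon_1+\sum_{k\in\mathbb Z}(e^{r_k}-1)\}$. The limit is positive, and it is finite if and only if $E^0\epsilon_1^2<\infty$.
\end{theo}

\subsection{ACD(1,1) Process}

Let $\{\tau_k\}$ be the stationary solution of
\[
\tau_k=\psi_k\epsilon_k,\qquad\psi_k=\omega+\alpha\tau_{k-1}+\beta\psi_{k-1},
\]
where $\omega,\alpha>0$, $\beta\ge0$, $\alpha+\beta<1$, and the $\epsilon_k$ are positive, nonconstant and \textit{i.i.d.} with mean one. No density is required. Put $\rho=E^0(\alpha\epsilon_1+\beta)^2\in(0,\infty]$. The durations have finite variance exactly when $\rho<1$.

\begin{theo}\label{theo:ACD}
If $\rho<1$, then
\[
\lim_{t\to\infty}\frac{\Var\,N(t)}t=\frac{(1-\beta)^2(1+\alpha+\beta)\Var^0\epsilon_1}{\omega(1-\rho)} .
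\]
If $\rho\ge1$, then $\Var\,N(t)/t\to\infty$.
\end{theo}

\section{Memory Parameters without Side Conditions}

We write $x_n\asymp y_n$ if $x_n/y_n$ is eventually bounded away from $0$ and $\infty$, and we put
\[
R(n)=\sum_{k>2n}E^0(n\mu-S_k)_+,\qquad Q(n)=\max_{k\le n}w(k)+R(n).
\]

\begin{theo}\label{theo:free}
Let $d\in(-1/2,1/2)$ and $C>0$. For every stationary duration process:

$i)$ $\Var\,N(t)\sim Ct^{2d+1}$ if and only if, as $s\downarrow0$,
\[
\sum_{k\ge1}\big(E^0e^{-sS_k}-e^{-sk\mu}\big)\sim\tfrac12\mu C\,\Gamma(2d+2)\,s^{-2d}.
\]

$ii)$ $\Var\,N(t)\asymp t^{2d+1}$ if and only if $Q(n)\asymp n^{2d+1}$.

$iii)$ If $d<0$, then $\Var\,N(t)\asymp t^{2d+1}$ if and only if $\Var^0S_n\asymp n^{2d+1}$.
\end{theo}

\begin{theo}\label{theo:pairs}
Let $d,d'\in(-1/2,1/2)$. A stationary duration process with $\Var^0S_n\asymp n^{2d+1}$ and $\Var\,N(t)\asymp t^{2d'+1}$ exists if and only if $d=d'$ or $\min(d,d')\ge0$. There is also a stationary duration process with $E^0\tau_1^2=\infty$ and $\Var\,N(t)\sim Ct$, $0<C<\infty$.
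\end{theo}

In practical terms, a nonnegative memory parameter estimated from durations places no restriction on that of the counts beyond its sign, unless large deviations are also controlled. Theorem \ref{theo:main} says what control is needed.

\section{Appendix: Proofs}

By a change of time unit we may take $\mu=1$, and we do so except in the proof of Theorem \ref{theo:ACD}. Write
\[
H=d+\tfrac12,\quad V(t)=\Var\,N(t),\quad v(n)=E^0D_n^2,\quad X_n=N(n)-n,\quad\chi_n(x)=\min(x^2,n|x|).
\]
In inequalities, $C$ is a constant that may change from line to line but does not depend on $n$, $t$ or $\theta$. Since $N$ has stationary increments,
\begin{equation}\label{eq:sub}
\sqrt{V(s+t)}\le\sqrt{V(s)}+\sqrt{V(t)},\qquad\sqrt{V(s)}\le\sqrt{V(s+t)}+\sqrt{V(t)},
\end{equation}
and the same holds for $v$. If $V(t)<\infty$ for one $t>0$, then $V$ is locally bounded. Hence growth rates of $V$ need only be checked along the integers.

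We first recall an integrated form of the Palm--Khinchin equations (see Daley and Vere-Jones 2003, Section 3.4). The inversion formula (Baccelli and Br\'emaud 2003, Equation 1.2.25) gives, for $j\ge1$,
\[
P(N(t)\ge j)=E^0\int_0^{\tau_1}\mathbf 1\{S_j\le u+t\}\,du=E^0(t-S_j+\tau_1)_+-E^0(t-S_j)_+ .
\]
Now $S_j-\tau_1$ has the law of $S_{j-1}$, and $S_j\to\infty$ almost surely. Summing over $j>k$ yields the first of the identities
\begin{equation}\label{eq:PK}
E(N(t)-k)_+=E^0(t-S_k)_+,\qquad E(k-N(t))_+=E^0(S_k-t)_+,\qquad k=0,1,\ldots
\end{equation}
The second follows because $E(N(t)-k)=t-k=E^0(t-S_k)$. In particular, for integers $0\le j\le n$,
\begin{align}
E(|X_n|-j)_+&=E^0(D_{n-j}-j)_++E^0(-D_{n+j}-j)_+,\label{eq:dual1}\\
E^0(|D_n|-j)_+&=E(X_{n-j}-j)_++E(-X_{n+j}-j)_+.\label{eq:dual2}
\end{align}
For $x\ge0$ we have $x+2\sum_{k\ge1}(x-k)_+=x^2+\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. Applying this to $N(t)$ and to $t$ gives
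\begin{equation}\label{eq:V}
V(t)=\{t\}(1-\{t\})+2\sum_{k\ge1}\big[E^0(t-S_k)_+-(t-k)_+\big].
\end{equation}
Each term is nonnegative by Jensen's inequality. Similarly, for $1\le m\le n$, the remainder $T(n,m)=V(n)-Ef_m(X_n)$ satisfies
\begin{equation}\label{eq:T}
\begin{split}
T(n,m)&=E\big[(|X_n|-m)_+(|X_n|-m-1)_+\big]\\
&=2\sum_{k<n-m}E^0(S_k-n)_++2\sum_{k>n+m}E^0(n-S_k)_+ .
\end{split}
\end{equation}

We record three consequences of Lemma \ref{lem:compare}, which is proved below from (\ref{eq:dual1}) and (\ref{eq:dual2}) alone. Take $m=n$ and $\delta=1/2$. Since $\chi_n\le f_n\le3\chi_n+1/4$ and $T(n,n)=2R(n)$,
\begin{gather}
2R(n)\le V(n)\le2R(n)+\tfrac14+7w(n)+8\sum_{j\le n}w(j)/j,\label{eq:up}\\
w(n)\le5V(n)+8\sum_{j\le n}V(j)/j.\label{eq:down}
\end{gather}
If $w(n)=O(n^{2H})$, take instead $m=\lfloor\theta n\rfloor$ and $\delta=\theta^H/2$, where $0<\theta<1$. This gives
\begin{equation}\label{eq:bulk}
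\limsup_n\,n^{-2H}\big|Ef_m(X_n)-E^0f_m(D_n)\big|\le C\theta^H .
\end{equation}

\proofof{Theorem \ref{theo:main}}
Throughout, $m=\lfloor\theta n\rfloor$ with $0<\theta<1$. For $n\le t\le n+1$ we have $|N(t)-t|\le1+\max(|X_n|,|X_{n+1}|)$. By the first line of (\ref{eq:T}), (\ref{eq:lind}) is therefore equivalent to
\begin{equation}\label{eq:lind2}
T(n,\lfloor\theta n\rfloor)=o(n^{2H})\quad\mbox{for every }\theta\in(0,1).
\end{equation}

\textit{Step 1: $(b)$ and $(c)$ imply (\ref{eq:lind2}).} Since $S_k$ increases with $k$, the second line of (\ref{eq:T}) gives
\[
\tfrac12T(n,m)\le nE^0(|D_{n-m}|-m)_++KnE^0(|D_{n+m}|-m)_++n\sum_{k>Kn}P^0(S_k\le n).
\]
Each term is $o(n^{2H})$.

\textit{Step 2: (\ref{eq:lind}) implies $(b)$ and $(c)$.} Use (\ref{eq:PK}) with $k=n$ and $t_\pm=(1\pm\theta)n$, and then the bound $(y-b)_+\le2(y-b/2)_+^2/b$ for $b>0$:
\[
E^0(\pm D_n-\theta n)_+\le E(|N(t_\pm)-t_\pm|-\theta n)_+\le\frac2{\theta n}E\big[(|N(t_\pm)-t_\pm|-\theta n/2)_+^2\big]=o(n^{2H-1}).
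\]
This is $(b)$. Condition $(c)$ with $K=3$ follows from
\[
n\sum_{k>3n}P^0(S_k\le n)\le\sum_{k>3n}E^0(2n-S_k)_+\le\tfrac12T(2n,n).
\]

\textit{Step 3: proof of $i)$.} By Steps 1 and 2, it remains to show that $(a)$ and (\ref{eq:goal}) are equivalent when $(b)$ and (\ref{eq:lind2}) hold. Either of them implies $w(n)=O(n^{2H})$, in the second case by (\ref{eq:down}). So (\ref{eq:bulk}) applies. For $|x|\le m$ the functions $f_m$ and $\chi_n$ differ by at most $1/4$, and for $|x|>m$ both lie in $[0,3n|x|]$. Hence, by $(b)$,
\begin{equation}\label{eq:fw}
|E^0f_m(D_n)-w(n)|\le\tfrac14+6nE^0(|D_n|-m/2)_+=o(n^{2H}).
\end{equation}
Together, (\ref{eq:bulk}), (\ref{eq:lind2}) and (\ref{eq:fw}) give $\limsup n^{-2H}|V(n)-w(n)|\le C\theta^H$. Let $\theta\to0$.

\textit{Step 4: proof of $ii)$.} By $i)$, it suffices to deduce (\ref{eq:lind2}) from (\ref{eq:goal}). Again (\ref{eq:down}) shows that (\ref{eq:bulk}) applies. We have $f_m(x)\ge\min(x^2,m^2)$ and $m/n^H\to\infty$, so convergence in distribution gives $\liminf n^{-2H}E^0f_m(D_n)\ge\sigma^2$. Consequently
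\[
\limsup_n\,n^{-2H}T(n,\lfloor\theta n\rfloor)\le C\theta^H .
\]
The left side is nonnegative and nonincreasing in $\theta$, so it vanishes for every $\theta$. $\Box$

\proofof{Theorem \ref{theo:moments}}
Since $p>2$, Lemma \ref{lem:ab} gives $(a)$ and $(b)$. For $k>2n$,
\[
P^0(S_k\le n)\le P^0(|D_k|\ge k/2)\le Ck^{-p(1-H)} .
\]
As $p(1-H)>1$, the sum over $k>2n$ is $O(n^{1-p(1-H)})$. This is $o(n^{2H-1})$ because $p>2$. So $(c)$ holds, and Theorem \ref{theo:main} applies. $\Box$

\proofof{Theorem \ref{theo:sharp}}
Let $p=1/(1-H)\ge2$ and $\gamma=1/(4d')>1/2$. We insert rare bursts of very short durations into a well-behaved sequence, and follow each burst by a recovery period.

\textit{Construction.} Choose $j_0\ge1$ such that $\delta_j=j^\gamma2^{-j}<1$ for $j\ge j_0$. A block of type $j\ge j_0$ consists of $2^j$ entries equal to $\delta_j$ (the burst), followed by $2^j$ entries equal to $2-\delta_j$. A block of type $0$ is the single entry $1$. The entries of any block add up to its length. Concatenate blocks with \textit{i.i.d.} types, of probabilities
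\[
q_j=j^{-1/2}4^{-j}\quad(j\ge j_0),\qquad q_0=1-\sum_{j\ge j_0}q_j>0 .
\]
The mean block length $\ell$ is finite. Let $\{\eta_k\}$ be the stationary version of the resulting sequence. A given index then occupies a given position in a block of type $j$ with probability $q_j/\ell$. Note that
\begin{equation}\label{eq:rare}
\sum_{2^j>x}2^jq_j=o(1/x),\qquad\sum_{2^j>x}q_j=o(1/x^2).
\end{equation}
Independently, let $\{h_k\}$ be a Gaussian ARFIMA$(0,d,0)$ process with mean zero and unit variance (\textit{i.i.d.} if $d=0$). Put
\[
g_k=1+\tfrac12\sin h_k,\qquad\tau_k=g_k\eta_k\in(0,3).
\]
Then $\mu=1$. The pair (type, position) is an irreducible, aperiodic, positive recurrent Markov chain. So $\{\eta_k\}$ has a trivial future tail and autocovariances tending to zero. The future tail of $\{h_k\}$ is trivial as well, and two independent processes with trivial future tails have a trivial joint future tail (DHSW, proof of Lemma 4, and Lemma 5). Thus the future tail of $\{\tau_k\}$ is trivial.

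\textit{Proof of $i)$ and $ii)$.} Write $D_n=G_n+B_n$, where $G_n=\sum_{k\le n}\eta_k(g_k-1)$ and $B_n=\sum_{k\le n}(\eta_k-1)$. Let $\kappa_i=2^j$ if index $i$ lies in a block of type $j\ge j_0$, and $\kappa_i=0$ otherwise. Complete blocks contribute nothing to $B_n$, so $|B_n|\le\min(n,\kappa_1)+\min(n,\kappa_n)$. Therefore
\[
E^0|B_n|^p\le C\sum_jj^{-1/2}2^{-j}\min(n,2^j)^p=o(n^{p-1})=o(n^{pH}).
\]
Also, by (\ref{eq:rare}) and $H\ge1/2$,
\[
P^0\Big(\max_{k\le n}|B_k|>2\theta n^H\Big)\le\sum_{2^j>\theta n^H}(2^{j+1}+n)q_j/\ell\longrightarrow0 .
\]
Lemma \ref{lem:mom}, applied conditionally on $\{\eta_k\}$, shows that $G_n/n^H$ has bounded moments of all orders. It thus suffices to prove the functional limit theorem for $G_n$.

If $d=0$, the summands of $G_n$ are bounded, nondegenerate, stationary ergodic martingale differences, and Billingsley (1968, Theorem 23.1) applies. If $d>0$, the sums $\sum_{k\le n}(g_k-1)$ obey the required limit theorem by Taqqu (1975), since the sine has Hermite rank one. They differ from $G_n$ by a variable of variance
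\[
\sum_{i,k\le n}\Cov^0(\eta_i,\eta_k)\,\Cov^0(g_i,g_k)=o(n^{2H}),
\]
because $\Cov^0(g_0,g_k)=O(k^{2d-1})$. So the finite-dimensional distributions converge. Tightness follows from $E^0(G_n-G_k)^2\le C|n-k|^{2H}$ with $2H>1$.

\textit{Proof of $iii)$.} By (\ref{eq:up}), $V(n)=2R(n)+O(n^{2H})$. The terms of $R(n)$ with $k\le8n$ are at most $E^0(|D_k|-k/2)_+\le2v(k)/k$, and they total $O(n^{2H})$. Consider now $k>8n$. If index $1$ lies in a burst, let $a$ be the last index of that burst. Otherwise let $a=0$.

Suppose first that $k>a$ and $S_k<n$, so that $\eta_1+\cdots+\eta_k<2n$. Entries outside bursts are at least $1$. Hence the block containing $1$ accounts for at most $a+2n$ of the indices $1,\ldots,k$, and the subsequent complete blocks for fewer than $2n$. There are two possibilities. Either $k\le a+6n$, which forces $a>2n$, or $k$ lies in a block of length greater than $2n$ which is one of the $2n$ blocks following the first. By (\ref{eq:rare}), the expected number of such $k$ is at most
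\[
6nP^0(a>2n)+2n\sum_{2^j>n}2^{j+1}q_j=o(1).
\]
These $k$ contribute $o(n)$ to $R(n)$.

If $k\le a$ and the first block has type $j$, then $S_k=\delta_jk\bar g_k$, where $\bar g_k=(g_1+\cdots+g_k)/k$. These $k$ contribute
\[
I(n)=\frac1\ell\sum_{j\ge j_0}q_j\sum_{8n<k\le2^j}(2^j-k+1)\,E^0(n-\delta_jk\bar g_k)_+ .
\]
We have $\bar g_k\ge1/2$ and $E^0|\bar g_k-1|\to0$. Replacing $\bar g_k$ by $1$ therefore changes the expectation only if $\delta_jk<2n$, and then by $o(n)$, uniformly in $j$ and $k>8n$. The total change is
\[
o(n)\sum_jj^{-1/2}\min(1,2n/j^\gamma)=o(n^{1+2d'}).
\]
Let $F(z)=\int_0^1(1-y)(1-zy)_+\,dy$. Comparing a monotone sum with an integral gives
\[
\sum_{8n<k\le2^j}(2^j-k+1)(n-\delta_jk)_+=4^jnF(j^\gamma/n)+O\big(2^jn\min(n,2^j)\big),
\]
uniformly in $j$. After multiplication by $q_j$, the errors sum to $O(n\log n)$. The function $F$ is positive and decreasing, with $F(z)\le\min(1,1/z)$. Since $\gamma>1/2$ and $1/(2\gamma)=2d'$, a second comparison with an integral gives
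\[
I(n)=\frac n\ell\sum_{j\ge j_0}j^{-1/2}F(j^\gamma/n)+o(n^{1+2d'})\sim\frac{n^{1+2d'}}\ell\int_0^\infty x^{-1/2}F(x^\gamma)\,dx ,
\]
where the integral is finite and positive. As $d'>d\ge0$, we conclude that $V(n)\sim2I(n)$. $\Box$

\medskip
The next two proofs use a comparison principle in the spirit of Kulik and Szekli (2001). Suppose that $\tau_k'=E^0(\tau_k\mid\mathcal G)$ is again a stationary sequence, for a fixed $\sigma$-field $\mathcal G$, and mark its quantities with a prime. Jensen's inequality in (\ref{eq:V}) and (\ref{eq:dual1}) gives
\begin{equation}\label{eq:convex}
V(t)\ge V'(t),\qquad Ef_m(X_n)\ge Ef_m(X_n').
\end{equation}
We also write $\epsilon_k^L$ for the variable equal to $\epsilon_k$ if $\epsilon_k\le L$, and to $E^0(\epsilon_k\mid\epsilon_k>L)$ otherwise. It is bounded, $E^0(\epsilon_k\mid\epsilon_k^L)=\epsilon_k^L$, and $\Var^0\epsilon_k^L\to\Var^0\epsilon_k$ as $L\to\infty$.

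\proofof{Theorem \ref{theo:LMSD}}
After the change of time unit, $\tau_k=\xi_k\epsilon_k$ with $\xi_k=e^{h_k-r_0/2}$. Then $D_n=G_n+M_n$, where $G_n=\sum_{k\le n}(\xi_k-1)$ and $M_n=\sum_{k\le n}\xi_k(\epsilon_k-1)$. By Lemma \ref{lem:mom}, $G_n/n^H$ has bounded moments of all orders. Since $\Cov^0(\xi_0,\xi_k)=e^{r_k}-1$, the ratio $E^0G_n^2/n^{2H}$ tends to $c/\{d(2d+1)\}$ if $d>0$, and to $\sum_k(e^{r_k}-1)$ if $d=0$. The latter sum is at least $r_0^2/2$, because $\sum_kr_k^i\ge0$ for every $i\ge1$ by positive definiteness.

Condition $(c)$ always holds. Indeed, let $b=E^0\min(\epsilon_1,1)>0$. Then
\[
S_k\ge bk+bG_k+\sum_{i\le k}\xi_i\{\min(\epsilon_i,1)-b\}.
\]
By Burkholder's inequality the last sum is $O(\sqrt k)$ in every $L^p$. Thus $P^0(S_k\le bk/2)=O(k^{-p(1-H)})$ for every $p$, which gives $(c)$ with $K=2/b$.

Let $d>0$ and $P^0(\epsilon_1>x)=o(x^{2d-2})$. Write $\epsilon_k-1$ as the sum of the centered versions of $\epsilon_k\mathbf 1\{\epsilon_k\le n\}$ and $\epsilon_k\mathbf 1\{\epsilon_k>n\}$, and correspondingly $M_n=M_{n,1}+M_{n,2}$. Then
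\[
E^0M_{n,1}^2\le CnE^0[\epsilon_1^2;\epsilon_1\le n]=o(n^{2d+1}),\qquad E^0|M_{n,2}|\le2nE^0[\epsilon_1;\epsilon_1>n]=o(n^{2d}).
\]
Lemma \ref{lem:ab}, with $U_n=G_n+M_{n,1}$, gives $(a)$ and $(b)$, and Theorem \ref{theo:main} gives the stated asymptotics.

Conversely, assume those asymptotics, and take $\tau_k'=\xi_k$ and $m=\lfloor n/2\rfloor$. Theorem \ref{theo:moments} applies to $\{\tau_k'\}$, so by (\ref{eq:lind2}) we have $Ef_m(X_n')\sim V'(n)\sim V(n)$. Now (\ref{eq:convex}) forces $T(n,m)=o(n^{2H})$. On the other hand, $(S_k-n)_+\ge\sum_{i\le k}(\tau_i-n)_+$, so (\ref{eq:T}) gives
\[
T(n,m)\ge2\sum_{k<n/2}k\,E^0(\tau_1-n)_+\ge2nP^0(\xi_1\ge1)P^0(\epsilon_1>2n)\sum_{k<n/2}k .
\]
Hence $P^0(\epsilon_1>2n)=o(n^{2d-2})$, and $i)$ is proved.

Let $d=0$ and $E^0\epsilon_1^2<\infty$. Then $G_n$ and $M_n$ are uncorrelated, $E^0M_n^2=ne^{r_0}\Var^0\epsilon_1$, and $D_n^2/n$ is uniformly integrable by Lemma \ref{lem:mom}. Lemma \ref{lem:ab} and Theorem \ref{theo:main} give the limit in $ii)$. If $E^0\epsilon_1^2=\infty$, apply (\ref{eq:convex}) with $\tau_k'=\xi_k\epsilon_k^L$ and let $L\to\infty$. $\Box$

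\proofof{Theorem \ref{theo:ACD}}
Here $\mu=\omega/(1-\alpha-\beta)$ and
\begin{equation}\label{eq:series}
\tau_k=\omega\epsilon_k\Big\{1+\sum_{j\ge1}\prod_{i=1}^j(\alpha\epsilon_{k-i}+\beta)\Big\}.
\end{equation}
Since $\tau_k\ge\omega\epsilon_k$, the probability $P^0(S_k\le\omega k/2)$ decays exponentially. So $(c)$ holds with $K=2\mu/\omega$.

Let $\rho<1$. Then $\psi_k$ is square integrable, and the recursion gives $E^0\psi_k^2=\mu^2\{1-(\alpha+\beta)^2\}/(1-\rho)$. Let $M_n=\sum_{k\le n}\psi_k(\epsilon_k-1)$, a martingale with stationary differences. Summing the relation $\psi_{k+1}-\mu=(\alpha+\beta)(\psi_k-\mu)+\alpha\psi_k(\epsilon_k-1)$ gives
\[
D_n=\frac{(1-\beta)M_n+\psi_1-\psi_{n+1}}{1-\alpha-\beta}.
\]
By Lemma \ref{lem:mom}, $D_n^2/n$ is uniformly integrable. Its mean tends to
\[
\sigma^2=\Big(\frac{1-\beta}{1-\alpha-\beta}\Big)^2E^0\psi_1^2\;\Var^0\epsilon_1 .
\]
Lemma \ref{lem:ab} and Theorem \ref{theo:main} give $V(t)/t\to\lambda^3\sigma^2$, which is the stated limit.

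Let $\rho\ge1$. Take \textit{i.i.d.} Bernoulli$(s)$ variables $b_k$, independent of the shocks. Put $\epsilon_k'=b_k\epsilon_k^L+1-b_k$ and $\mathcal G=\sigma(b_k,\,b_k\epsilon_k^L:k\in\mathbb Z)$. Each product in (\ref{eq:series}) involves distinct shocks, so $E^0(\tau_k\mid\mathcal G)$ is the ACD process with shocks $\epsilon_k'$. As $s$ and $L$ vary, $\Var^0\epsilon_1'=s\Var^0\epsilon_1^L$ takes every value in $[0,\Var^0\epsilon_1)$. We can therefore let $\rho'=(\alpha+\beta)^2+\alpha^2\Var^0\epsilon_1'$ increase to $1$. The limit of $V'(t)/t$ then tends to infinity, and (\ref{eq:convex}) completes the proof. $\Box$

\proofof{Theorem \ref{theo:free}}
$i)$ By (\ref{eq:V}) and Tonelli's theorem,
\[
\int_0^\infty e^{-st}V(t)\,dt=\frac2{s^2}\sum_{k\ge1}\big(E^0e^{-sS_k}-e^{-sk}\big)+O(1/s).
\]
By Karamata's Tauberian theorem (Feller 1971, Section XIII.5), the stated condition is thus equivalent to $\int_0^tV(u)\,du\sim Ct^{2H+1}/(2H+1)$. This clearly follows from $V(t)\sim Ct^{2H}$. Conversely, assume it. Averaging $V(t)\le2V(u)+2V(t-u)$ over $u\in[0,t]$ gives $V(t)=O(t^{2H})$. By (\ref{eq:sub}), $\sqrt{V(u)}$ then differs from $\sqrt{V(t)}$ by $O(1+\theta^Ht^H)$, uniformly for $t\le u\le(1+\theta)t$. The mean of $V$ over this interval is asymptotic to $C\{1+O(\theta)\}t^{2H}$. Let $t\to\infty$ and then $\theta\to0$.

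$ii)$ By (\ref{eq:up}) and (\ref{eq:down}), $V(n)=O(n^{2H})$ if and only if $Q(n)=O(n^{2H})$. Assume both, and put $V^*(n)=\max_{k\le n}V(k)$. Splitting the sums in (\ref{eq:up}) and (\ref{eq:down}) at $\theta n$ gives, for large $n$,
\[
V(n)\le C_\theta Q(n)+C\theta^{2H}n^{2H},\qquad Q(n)\le C_\theta V^*(n)+C\theta^{2H}n^{2H},
\]
with $C_\theta$ independent of $n$. Taking $\theta$ small, we see that $V(n)\asymp n^{2H}$ implies $Q(n)\asymp n^{2H}$, which in turn implies $V^*(n)\asymp n^{2H}$. In the last case, fix an integer $l$ such that $V^*(ln)\ge4V^*(n)$ for all large $n$. By (\ref{eq:sub}), $\sqrt{V^*(ln)}\le l\sqrt{V(n)}+\sqrt{V^*(n)}$. Hence $V(n)\ge V^*(n)/l^2$, and $V(n)\asymp n^{2H}$.

$iii)$ Besides $w\le v$, we have
\begin{equation}\label{eq:neg}
R(n)\le4n\sum_{k>2n}\frac{w(k)}{k^2},\qquad v(n)\le18\sum_{l\ge1}\frac{w(ln)}{l^2}.
\end{equation}
The first holds because $S_k<n<k/2$ implies $\chi_k(D_k)\ge k^2/4$. For the second, $D_n\ge-n$ gives $v(n)\le2w(n)+4E^0[(S_n-2n)_+^2]$, and
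\[
E^0[(S_n-2n)_+^2]=2\int_{2n}^\infty E^0(S_n-x)_+\,dx\le4n\sum_{l\ge1}E^0(S_n-2ln)_+ .
\]
Splitting $S_{ln}$ into $l$ sums of length $n$ shows that $lE^0(S_n-2ln)_+\le E^0(S_{ln}-2ln)_+\le w(ln)/(ln)$. This proves (\ref{eq:neg}).

Since $2H<1$, (\ref{eq:neg}) shows that $v(n)=O(n^{2H})$ if and only if $Q(n)=O(n^{2H})$. Assume both. Cutting the series in (\ref{eq:neg}) at $k=Ln$ and $l=L$ gives, with $C$ independent of $L$,
\[
v(n)\le C\max_{k\le Ln}w(k)+CL^{2H-1}n^{2H},\qquad Q(n)\le C\max_{k\le Ln}v(k)+CL^{2H-1}n^{2H}.
\]
Taking $L$ large, we see that $v(n)\asymp n^{2H}$ implies $Q(n)\asymp n^{2H}$, which implies $\max_{k\le n}v(k)\asymp n^{2H}$. The last relation gives $v(n)\asymp n^{2H}$ by the argument just used for $V$. Now apply $ii)$. $\Box$

\proofof{Theorem \ref{theo:pairs}}
Necessity follows from Theorem \ref{theo:free}\,$iii)$. For $d=d'<0$, take $\tau_k=1+sY_k$, where $\{Y_k\}$ is an ARFIMA$(0,d,0)$ process with bounded \textit{i.i.d.} centered innovations. It is bounded, since its coefficients are absolutely summable, so $\tau_k>0$ for small $s>0$. Theorem \ref{theo:free}\,$iii)$ applies to it. The case $d=d'\ge0$ is covered by Theorem \ref{theo:LMSD} with bounded shocks, and the case $0\le d<d'$ by Theorem \ref{theo:sharp}.

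It remains to reverse the order of the parameters. Take the process of Theorem \ref{theo:sharp}, with $0\le d<d'$, and define
\[
\tau_k^*=\tfrac12\{1+N(k-1,k]\}.
\]
Under $P$ this sequence is positive and stationary with mean one. Use it as a new duration process, marked with a star. Then $D_n^*=X_n/2$, so its partial sums have variance $V(n)/4\asymp n^{2d'+1}$.

We check that it satisfies $(a)$, $(b)$, $(c)$ with parameters $d$ and $\sigma^2/4$. Condition $(c)$ holds with $K=2$ because $\tau_k^*\ge1/2$. The proof of Theorem \ref{theo:sharp} shows that $D_n^2/n^{2H}$ is uniformly integrable, so the original durations satisfy $(a)$ and $(b)$. By (\ref{eq:dual1}), $(b)$ holds for $X_n$, and hence for $D_n^*$. With $m=\lfloor\theta n\rfloor$, the argument for (\ref{eq:fw}) then gives
\[
4w^*(n)=E\min(X_n^2,2n|X_n|)=Ef_m(X_n)+o(n^{2H}).
\]
By (\ref{eq:bulk}) and (\ref{eq:fw}), $4w^*(n)\sim\sigma^2n^{2H}$. Theorem \ref{theo:main} now yields $\Var\,N^*(t)\sim\sigma^2t^{2d+1}/4$. So the new durations have memory parameter $d'$ and the new counts have memory parameter $d<d'$.

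For the last assertion, repeat this with $d=0$ and $\delta_j=2^{-j}$. The values of $\delta_j\in(0,1)$ played no role in parts $i)$ and $ii)$ of Theorem \ref{theo:sharp}, so again $\Var\,N^*(t)\sim\sigma^2t/4$. But now $S_k\le3/2$ for $k\le a$, whence
\[
R(2)\ge\frac1{2\ell}\sum_jq_j\sum_{4<k\le2^j}(2^j-k+1)=\infty .
\]
Thus $V(2)=\infty$, so $V(1)=\infty$, and $\tau_1^*$ has infinite variance. $\Box$

\proofof{Lemma \ref{lem:compare}}
For real $y,\Delta$ and $j\ge1$,
\[
(y-(1+\delta)j)_+-(|\Delta|-\delta j)_+\le(y+\Delta-j)_+\le(y-(1-\delta)j)_++(|\Delta|-\delta j)_+ .
\]
Since $\delta\le1/2$, it follows that
\[
|(y+\Delta-j)_+-(y-j)_+|\le\delta j\,\mathbf 1\{2y>j\}+(|\Delta|-\delta j)_+ .
\]
Apply this to the two terms on the right of (\ref{eq:dual1}), with $y=D_n$ and $y=-D_n$ respectively. In both cases $|\Delta|=|D_{n\mp j}-D_n|$ has the law of $|D_j|$. Using also $(|x|-\delta j)_+\le\chi_j(x)/(\delta j)$, we obtain, for $1\le j\le m$,
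\[
\big|E(|X_n|-j)_+-E^0(|D_n|-j)_+\big|\le\delta j\,P^0(2|D_n|>j)+\frac{2w(j)}{\delta j}.
\]
Moreover $E|X_n|=E^0|D_n|$, by (\ref{eq:dual1}) with $j=0$. Multiply the last display by $2$, sum over $j$, and use
\[
\sum_{j\le m}j\,\mathbf 1\{j<2|x|\}\le\min(m,2|x|)^2\le4\chi_n(x).
\]
This proves the lemma with $u=w$. Since $\{X_n\}$ has stationary increments under $P$, the same argument applies to (\ref{eq:dual2}). It gives the bound with $u(j)=E\chi_j(X_j)\le V(j)$. $\Box$

\begin{lem}\label{lem:ab}
Suppose that $D_n=U_n+Z_n$, where $U_n^2/n^{2H}$ is uniformly integrable with mean tending to $\sigma^2$, and $E^0|Z_n|=o(n^{2d})$. Then $(a)$ and $(b)$ hold.
\end{lem}

\noindent\textbf{Proof:} Since $H<1$, uniform integrability gives $E^0[U_n^2;|U_n|>\theta n]=o(n^{2H})$ for each $\theta>0$. As $\chi_n$ is $2n$-Lipschitz,
\[
|w(n)-E^0U_n^2|\le2nE^0|Z_n|+E^0[U_n^2;|U_n|>n]=o(n^{2H}).
\]
Finally, $E^0(|D_n|-\theta n)_+\le E^0|Z_n|+E^0[U_n^2;|U_n|>\theta n]/(\theta n)=o(n^{2d})$. $\Box$

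\begin{lem}\label{lem:mom}
$i)$ Let $\{h_k\}$ be a stationary Gaussian process whose autocovariances satisfy $\sum_{i,k\le n}|r_{i-k}|=O(n^{2H})$, and let $\phi$ be the sine or the exponential function. For each $p\ge2$, uniformly over constants $|a_k|\le2$,
\[
\Big\|\sum_{k\le n}a_k\{\phi(h_k)-E^0\phi(h_k)\}\Big\|_p=O(n^H).
\]

$ii)$ If $M_n$ is a martingale with $M_0=0$ and stationary square integrable differences, then $M_n^2/n$ is uniformly integrable.
\end{lem}

\noindent\textbf{Proof:} $i)$ For a standard Gaussian vector $Z$ and a smooth function $\Phi$, Pisier's (1986, Theorem 2.2) inequality gives $\|\Phi(Z)-E\Phi(Z)\|_p\le C_p\|\,|\nabla\Phi(Z)|\,\|_p$, with $C_p$ independent of the dimension. Write $(h_1,\ldots,h_n)$ as an affine image of $Z$, and let $\Phi(Z)=\sum_{k\le n}a_k\phi(h_k)$. Then
\[
|\nabla\Phi|^2=\sum_{i,k\le n}a_ia_kr_{i-k}\phi'(h_i)\phi'(h_k).
\]
Its $L^{p/2}$ norm is at most $4\|\phi'(h_0)\|_p^2\sum_{i,k\le n}|r_{i-k}|=O(n^{2H})$.

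$ii)$ This is standard. Truncate the differences $\zeta_k$ at level $L$ and recenter them conditionally. Then $M_n$ is the sum of a martingale with bounded differences, whose fourth moment is $O(n^2)$, and a martingale with second moment at most $nE^0[\zeta_1^2;|\zeta_1|>L]$. Let $L\to\infty$. $\Box$

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baccelli, F. and Br\'emaud, P. (2003). \textit{Elements of Queueing Theory}, 2nd ed. Springer.

Billingsley, P. (1968). \textit{Convergence of Probability Measures}. Wiley.

Daley, D. J. (1999). The Hurst index of long-range dependent renewal processes. \textit{Ann. Probab.} 27, 2035--2041.

Daley, D. J., Rolski, T. and Vesilo, R. (2000). Long-range dependent point processes and their Palm--Khinchin distributions. \textit{Adv. Appl. Probab.} 32, 1051--1063.

Daley, D. J. and Vere-Jones, D. (2003). \textit{An Introduction to the Theory of Point Processes}, Vol. I, 2nd ed. Springer.

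Deo, R., Hsieh, M. and Hurvich, C. M. (2010). Long memory in intertrade durations, counts and realized volatility of NYSE stocks. \textit{J. Statist. Plann. Inference} 140, 3715--3733.

Deo, R., Hurvich, C. M., Soulier, P. and Wang, Y. (2006). Propagation of memory parameter from durations to counts. arXiv:math/0601742.

Deo, R., Hurvich, C. M., Soulier, P. and Wang, Y. (2009). Conditions for the propagation of memory parameter from durations to counts and realized volatility. \textit{Econometric Theory} 25, 764--792.

Engle, R. F. and Russell, J. R. (1998). Autoregressive conditional duration: a new model for irregularly spaced transaction data. \textit{Econometrica} 66, 1127--1162.

Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

Kulik, R. and Szekli, R. (2001). Sufficient conditions for long-range count dependence of stationary point processes on the real line. \textit{J. Appl. Probab.} 38, 570--581.

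Nieuwenhuis, G. (1989). Equivalence of functional limit theorems for stationary point processes and their Palm distributions. \textit{Probab. Theory Related Fields} 81, 593--608.

Pei, Y. R. (2026). Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases. arXiv:2609.28503.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \textit{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. \textit{Z. Wahrsch. Verw. Gebiete} 31, 287--302.

Tian, P., Riser, R. and Kanzieper, E. (2026). On the asymptotic duality of spectral variances in random matrix theory and the ``1/6'' formula. arXiv:2604.17150.

\v{Z}ike\v{s}, F., Barun\'ik, J. and Shenai, N. (2017). Modeling and forecasting persistent financial durations. \textit{Econometric Reviews} 36; arXiv:1208.3087.
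}

\end{document}
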